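\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathrm{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Traces to piecewise Ahlfors--David regular sets]{A short proof of the trace theorem for piecewise Ahlfors--David regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\in(1,\infty)$, and let $\X$ be a complete, uniformly locally doubling metric measure space with a weak local $(1,p)$-Poincar\'e inequality. Tyulenev described the traces of $W^1_p(\X)$ to a finite union of Ahlfors--David regular sets of different codimensions, using his general theory of lower content regular sets. We give a short direct proof, in which the extension operator is a single weighted average. One argument covers both cases of the theorem. When a piece has codimension zero, it also removes the restrictions on the number of pieces and on the choice of the gluing functional.
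\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix $p\in(1,\infty)$ and a metric measure space $(\X,\dd,\mu)$ satisfying the assumptions of Section~\ref{ss.assumptions}. The traces of $W^1_p(\X)$ to one Ahlfors--David regular set of codimension $\theta<p$ are well understood. For $\theta>0$ they form a Besov space (see \cite{JW,SS}, and \cite{Maly} for boundaries of domains). For $\theta=0$ they are described by a sharp maximal function \cite{Shv,GBIZ}.

Tyulenev \cite{T2} considered unions $S=S^1\cup\dots\cup S^N$ of regular sets of codimensions $0\le\theta_1<\dots<\theta_N<p$. He proved that the trace norm is equivalent to the sum of the norms on the pieces and a \emph{gluing functional}, which compares the values on different pieces. He also obtained a bounded linear extension operator. His theorem has two cases. For $\theta_1>0$ it allows any $N$ and three choices of the gluing functional. For $\theta_1=0$ it is proved for $N=2$ and the third functional. These are Corollaries 3.14 and 3.21 in the arXiv version of \cite{T2}.

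Both cases are derived from the trace criterion for lower content regular sets, which is the main result of the long paper \cite{T1}. The abstract functionals of that criterion are then converted into explicit ones, separately in each case. Regular sequences of measures, on which the criterion is built, also underlie the recent Euclidean results of Chikalov \cite{Chi} for smoothness less than one. We know of no proof of Tyulenev's theorem that is independent of \cite{T1}.

We give such a proof, for every $N$, every $\theta_1\ge0$ and all three functionals (Corollary~\ref{main}). Let $\nu_i$ be the natural measure on $S^i$, and let $\delta=\operatorname{dist}(\cdot,S)$. Outside $S$ the extension is
\begin{equation*}
\Ext f(x)=(1-4\delta(x))_+\,
\frac{\sum_i\int (3\delta(x)-\dd(x,y))_+^{1+\theta_i}f(y)\,d\nu_i(y)}
{\sum_i\int (3\delta(x)-\dd(x,y))_+^{1+\theta_i}\,d\nu_i(y)}.
\end{equation*}
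The exponents $1+\theta_i$ make the kernels Lipschitz and compensate for the different codimensions. As a result, we never have to determine which pieces meet a given ball. Write $\mathcal N_l(f)$ for the explicit norm with the $l$th gluing functional. We attach to $f$ two maximal functions $G_1$ and $G_p$ on $\X$, and the proof consists of the inequalities
\begin{equation*}
\|\Ext f\|_{W^1_p}\lesssim\|G_1\|_{p}\lesssim\mathcal N_l(f)\lesssim\|G_p\|_{p}\lesssim\|F\|_{W^1_p},
\end{equation*}
where $F$ is any Sobolev function with trace $f$, together with the identity $\Tr\Ext f=f$. It needs no Whitney covering, dyadic cubes, packing functionals or Hardy inequality, and it quotes no trace or extension theorem. Besides the basic facts on doubling measures, we use only the self-improvement of the Poincar\'e inequality on $\X$ (Proposition~\ref{KZ}). That result does not involve $S$, and it is unnecessary in $\mathbb R^n$.

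Several ingredients are borrowed. Sharp maximal functions go back to Calder\'on \cite{Cal} and were applied to traces by Shvartsman \cite{Shv}. Our $G_1$ is a variant of the Calder\'on maximal function of \cite{T1}, formed with the weights of \cite{T2}. The idea of obtaining the extension as a limit of Lipschitz functions is also in \cite{T1}. Averaging at the scale $\delta(x)$ is classical \cite{JW}, and normalized kernels are familiar from Lipschitz extension theory \cite{LN}. The proof of Theorem~\ref{direct} is a telescoping argument of the kind found in \cite{HK}. Lemma~\ref{layers} is a version of the usual porosity argument; compare \cite{SS,T2}. The contribution of this note is the choice of kernel and the resulting direct route to the theorem.

\section{Background and auxiliary estimates}

\subsection{The assumptions}\label{ss.assumptions}
The setting is that of \cite{T2}. The metric space $(\X,\dd)$ is complete and separable, and $\mu$ is a Borel regular measure on it. Balls $B_r(x)$ are closed, and $V_r(x):=\mu(B_r(x))\in(0,\infty)$ for $r>0$. For a measure $\nu$ and a ball $B$ of positive measure, let
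\[
\E_\nu(f,B):=\inf_{c\in\mathbb R}\fint_B|f-c|\,d\nu .
\]
By the triangle inequality,
\begin{equation}\label{osc}
\E_\nu(f,B)\le\fint_B\fint_B|f(y)-f(z)|\,d\nu(y)\,d\nu(z)\le2\E_\nu(f,B).
\end{equation}
We write $F_B$ for the $\mu$-average of $F$ over $B$ and $\|\cdot\|_p$ for the norm of $L_p(\mu)$. We put $\lip u(x):=\limsup_{y\to x}|u(y)-u(x)|/\dd(x,y)$, with the value $0$ at isolated points. For each $R>0$ we assume that
\[
C_\mu(R):=\sup\{V_{2r}(x)/V_r(x):x\in\X,\ 0<r\le R\}<\infty,
\]
and that there are $C(R)$ and $\lambda(R)\ge1$ such that all Lipschitz functions $u$ satisfy
\[
\E_\mu(u,B_r(x))\le C(R)\,r\Bigl(\fint_{B_{\lambda(R)r}(x)}(\lip u)^p\,d\mu\Bigr)^{1/p},\qquad x\in\X,\ 0<r\le R.
\]

We use three standard consequences of doubling (see \cite{HKST} and \cite[Section~3]{BB1}). Closed balls in $\X$ are compact. The operator $M_Rh(x):=\sup_{0<r\le R}\fint_{B_r(x)}|h|\,d\mu$ is bounded on $L_s(\mu)$ for $s>1$. Lebesgue's differentiation theorem holds for every locally doubling measure. We also use the theorem of Keith and Zhong \cite{KZ} in the following local form.

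\begin{proposition}\label{KZ}
There are $q_0\in[1,p)$, $r_*>0$ and $C,\lambda\ge1$ such that all Lipschitz functions $u$ satisfy
\[
\E_\mu(u,B_r(x))\le Cr\Bigl(\fint_{B_{\lambda r}(x)}(\lip u)^{q_0}\,d\mu\Bigr)^{1/q_0},\qquad x\in\X,\ 0<r\le r_*.
\]
\end{proposition}

This is \cite[Theorem~5.3]{BB1}, restated in \cite[Theorem~5.1]{BB2}, applied in the balls of radius $1$, where our hypotheses hold with uniform constants. Those papers formulate Poincar\'e inequalities with upper gradients. This makes no difference: Lipschitz functions are dense in energy \cite{AGS}, and $\lip u$ is an upper gradient of a Lipschitz function $u$.

From now on $\lambda$ is the constant of Proposition~\ref{KZ}. The constants in $\lesssim$ and $\approx$ depend only on $p$, the space and the pieces $S^i$. All radii below are bounded by such a constant. Hence $V_r(x)\approx V_\rho(y)$ whenever $r\approx\rho$ and $\dd(x,y)\lesssim r$, and we use this without comment.

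\subsection{Regular sets}
The codimension-$\theta$ Hausdorff measure is
\[
\mathcal H_\theta(E):=\lim_{\varepsilon\to0}\ \inf\Bigl\{\sum_n\rho_n^{-\theta}V_{\rho_n}(x_n):E\subset\bigcup_nB_{\rho_n}(x_n),\ 0<\rho_n<\varepsilon\Bigr\}.
\]
Fix $N\ge1$, numbers $0\le\theta_1<\dots<\theta_N<p$ and nonempty closed sets $S^1,\dots,S^N$. Let $\nu_i:=\mathcal H_{\theta_i}\lfloor_{S^i}$. If $\theta_1=0$, we take $\nu_1:=\mu\lfloor_{S^1}$, as in \cite{T2}; the measures $\mathcal H_0$ and $\mu$ are comparable by the $5r$-covering lemma. We assume that each piece is \emph{Ahlfors--David regular}:
\begin{equation}\label{ADR}
\nu_i(B_r(y))\approx r^{-\theta_i}V_r(y),\qquad y\in S^i,\ 0<r\le1.
\end{equation}
By doubling, \eqref{ADR} extends to any bounded range of radii. For the upper bound, cover $S^i\cap B_r(y)$ by boundedly many unit balls centered on $S^i$. Set
\[
S:=\bigcup_iS^i,\qquad\m:=\sum_i\nu_i,\qquad\delta_i:=\operatorname{dist}(\cdot,S^i),\qquad\delta:=\min_i\delta_i.
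\]
The measure $\m$ is denoted by $\m_0$ in \cite{T2}. For every $x\in\X$ we introduce the localized measures
\[
\nu^i_{x,r}:=\frac{r^{\theta_i}}{V_r(x)}\,\nu_i\lfloor_{B_r(x)},\qquad
\nu_{x,r}:=\sum_i\nu^i_{x,r},\qquad
\nu^{ij}_{x,r}:=\nu^i_{x,r}\otimes\nu^j_{x,r}.
\]
The gluing functionals will be integrals against
\[
d\pi^{ij}_r(y,z):=\frac{r^{\theta_i+\theta_j}\,\mathbf 1_{\{\dd(y,z)\le r\}}}{\sqrt{V_r(y)V_r(z)}}\,d\nu_i(y)\,d\nu_j(z).
\]

\begin{lemma}\label{basic}
Let $h$ and $\Phi$ be nonnegative Borel functions on $\X$ and $\X\times\X$.
\begin{itemize}
\item[(a)] Always $\nu^i_{x,r}(\X)\lesssim1$. If $\delta_i(x)\le r/2$, then $\nu^i_{x,r}(\X)\approx1$. In particular, for $y\in S^i$ we have $\int h\,d\nu^i_{y,r}\approx\fint_{B_r(y)}h\,d\nu_i$.
\item[(b)] If $\dd(x,y)+\rho\le r\le16\rho$, then $\nu^i_{y,\rho}\lesssim\nu^i_{x,r}$.
\item[(c)] The following estimates hold, the second also with $(\mu,0)$ in place of $(\nu_i,\theta_i)$:
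\begin{gather}
\int_\X\int h\,d\nu^i_{x,r}\,d\mu(x)\approx r^{\theta_i}\int h\,d\nu_i,\label{F1}\\
r^{\theta_i}\int\fint_{B_r(y)}h\,d\mu\,d\nu_i(y)\lesssim\int h\,d\mu,\label{F2}\\
\int_\X\int\Phi\,d\nu^{ij}_{x,r/2}\,d\mu(x)\lesssim\int\Phi\,d\pi^{ij}_r\lesssim\int_\X\int\Phi\,d\nu^{ij}_{x,2r}\,d\mu(x).\label{F3}
\end{gather}
\end{itemize}
\end{lemma}

\begin{proof}
If $\delta_i(x)>r$, then $\nu^i_{x,r}=0$. Otherwise let $y$ be a point of $S^i$ nearest to $x$. Then $B_r(x)\subset B_{2r}(y)$, and $B_{r/2}(y)\subset B_r(x)$ if $\delta_i(x)\le r/2$. So (a) follows from \eqref{ADR}. Part (b) follows from the definition and doubling.

Part (c) is Fubini's theorem. For \eqref{F1}, note that $\int_{B_r(y)}V_r(x)^{-1}d\mu(x)\approx1$. The left side of \eqref{F2} is comparable to $\int h(x)\,\nu^i_{x,r}(\X)\,d\mu(x)$, and (a) applies; the same computation works for $(\mu,0)$. For \eqref{F3}, the measure $\int_\X\nu^{ij}_{x,\rho}\,d\mu(x)$ has the density
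\[
\rho^{\theta_i+\theta_j}\int_{B_\rho(y)\cap B_\rho(z)}V_\rho(x)^{-2}\,d\mu(x)
\]
with respect to $\nu_i\otimes\nu_j$. This density is at most $C\rho^{\theta_i+\theta_j}/V_\rho(y)$, is comparable to that bound if $\dd(y,z)\le\rho/2$, and vanishes if $\dd(y,z)>2\rho$. Take $\rho=r/2$ and $\rho=2r$.
\end{proof}

Put $r_k:=2^{-k}$ for $k\ge1$. Near a piece of positive codimension, a sum over scales is controlled by a common majorant of its terms.

\begin{lemma}\label{layers}
Let $\theta_j>0$, and let $h,\varphi_1,\varphi_2,\dots$ be nonnegative Borel functions on $\X$. Suppose that $\varphi_k(x)=0$ if $\delta_j(x)>3r_k$, and that $\varphi_k(x)\le h(x')$ if $\dd(x,x')\le r_k$. Then
\[
\sum_{k\ge1}\int\varphi_k\,d\mu\lesssim\int h\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $r=r_k$ and $0<\tau\le1/2$. If $x'\in B_r(x)$ and $\delta_j(x')\le\tau r$, then $\nu^j_{x',2\tau r}(B_{2r}(x))\gtrsim1$ by Lemma~\ref{basic}(a). Integrating in $x'$ and using \eqref{F1}, we get, with constants independent of $\tau$,
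\[
\mu\bigl(B_r(x)\cap\{\delta_j\le\tau r\}\bigr)\lesssim(\tau r)^{\theta_j}\nu_j(B_{2r}(x))\lesssim\tau^{\theta_j}V_r(x).
\]
Fix $\tau$ so small that the left side is always at most $V_r(x)/2$. If $\varphi_k(x)\ne0$, then at least half of the measure of $B_{r_k}(x)$ lies in the layer $L_k:=\{\tau r_k<\delta_j\le4r_k\}$. Therefore $\varphi_k(x)\le2\fint_{B_{r_k}(x)}h\mathbf 1_{L_k}\,d\mu$ for all $x$, and \eqref{F2} gives $\int\varphi_k\,d\mu\lesssim\int_{L_k}h\,d\mu$. Each point belongs to at most $1+\log_2(4/\tau)$ layers.
\end{proof}

\subsection{Sobolev spaces}
For $F\in L_p(\mu)$, let $\operatorname{Ch}_p(F)$ be the infimum of $\liminf_n\|\lip F_n\|_p^p$ over all sequences of Lipschitz functions $F_n$ converging to $F$ in $L_p(\mu)$. The space $W^1_p(\X)$ consists of those $F$ for which
\[
\|F\|_{W^1_p}:=\|F\|_p+\operatorname{Ch}_p(F)^{1/p}<\infty .
\]

Let $F^*(y)$ be the number $c$, if there is one, such that $\fint_{B_r(y)}|F-c|\,d\mu\to0$ as $r\to0$. Theorem~\ref{direct} shows that $F^*$ exists $\m$-almost everywhere for $F\in W^1_p(\X)$. Its $\m$-equivalence class is the \emph{trace} $\Tr F$. In \cite{T2} one restricts to $S$ a representative that has Lebesgue points outside a set of zero $p$-capacity. That definition presupposes that $\m$ vanishes on such sets, so it gives the same class. The space $W^1_p(\X)|_S^\m$ of all traces carries the norm $\inf\{\|F\|_{W^1_p}:\Tr F=f\}$.

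\begin{lemma}\label{gradient}
Let $q\in[q_0,p)$ and $F\in W^1_p(\X)$. There is a function $g\ge|F|$ such that $\|g\|_p\lesssim\|F\|_{W^1_p}$ and
\begin{equation}\label{PIq}
\E_\mu(F,B_r(x))\lesssim r\Bigl(\fint_{B_{\lambda r}(x)}g^q\,d\mu\Bigr)^{1/q},\qquad x\in\X,\ 0<r\le4.
\end{equation}
\end{lemma}

\begin{proof}
Choose Lipschitz functions $F_n\to F$ in $L_p(\mu)$ with $\|\lip F_n\|_p^p\to\operatorname{Ch}_p(F)$. A subsequence of $(\lip F_n)^q$ converges weakly in $L_{p/q}(\mu)$ to some $h\ge0$, and $\int h^{p/q}d\mu\le\operatorname{Ch}_p(F)$. Put $g:=(h+|F|^q)^{1/q}$. For $r\le r_*$, apply Proposition~\ref{KZ} and H\"older's inequality to $F_n$, and pass to the limit. For $r>r_*$, use $\E_\mu(F,B)\le\fint_B|F|\,d\mu$.
\end{proof}

\section{Besov spaces and gluing functionals}

In this section $f\in L_p(\m)$, and $A^i_rf(y):=\fint_{B_r(y)}f\,d\nu_i$ for $y\in S^i$. We first recall the functionals of \cite{T2}. They may take the value $+\infty$.

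\begin{definition}\label{norms}
If $\theta_i>0$, let $\|f\|_{(i)}$ be the norm of the Besov space $\mathrm B_p^{1-\theta_i/p}(S^i)$:
\[
\|f\|_{(i)}:=\|f\|_{L_p(\nu_i)}+\Bigl(\sum_{k\ge1}r_k^{\theta_i-p}\int\E_{\nu_i}(f,B_{r_k}(y))^p\,d\nu_i(y)\Bigr)^{1/p}.
\]
If $\theta_1=0$, let
\[
\|f\|_{(1)}:=\|f\|_{L_p(\nu_1)}+\|f^\sharp\|_{L_p(\nu_1)},\qquad
f^\sharp(y):=\sup_{0<r\le2}\frac1r\,\E_{\nu_1}(f,B_r(y)).
\]
For $(y,z)\in S^i\times S^j$ put
\begin{gather*}
\gamma^{ij}_{1,r}(y,z):=|f(y)-f(z)|,\qquad
\gamma^{ij}_{2,r}(y,z):=|A^i_rf(y)-A^j_rf(z)|,\\
\gamma^{ij}_{3,r}(y,z):=\fint_{B_r(y)}\fint_{B_r(z)}|f(y')-f(z')|\,d\nu_j(z')\,d\nu_i(y').
\end{gather*}
For $l\in\{1,2,3\}$, the $l$th gluing functional and the corresponding norm are
\[
\mathcal{GL}^{(l)}_p(f):=\Bigl(\sum_{i\ne j}\sum_{k\ge1}r_k^{-p}\int(\gamma^{ij}_{l,r_k})^p\,d\pi^{ij}_{r_k}\Bigr)^{1/p},\qquad
\mathcal N_l(f):=\sum_i\|f\|_{(i)}+\mathcal{GL}^{(l)}_p(f).
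\]
\end{definition}

\begin{remark}
In the arXiv version of \cite{T2}, the factor $1/r$ is missing from the displayed definition of $f^\sharp$. This is a misprint. The proofs there use the factor, and without it $f^\sharp$ would lie in $L_p(\nu_1)$ for every $f\in L_p(\nu_1)$.
\end{remark}

For $s\in\{1,p\}$ and $x\in\X$ define
\begin{gather*}
a_s(x):=\Bigl(\int|f|^s\,d\nu_{x,2}\Bigr)^{1/s},\qquad
\omega^{ij}_s(x,r):=\frac1r\Bigl(\int|f(y)-f(z)|^s\,d\nu^{ij}_{x,r}(y,z)\Bigr)^{1/s},\\
G_s(x):=a_s(x)+\sum_{i,j}\ \sup_{0<r\le2}\omega^{ij}_s(x,r).
\end{gather*}
By right continuity in $r$, the suprema may be taken over rational radii, so $G_s$ is a Borel function. H\"older's inequality and Lemma~\ref{basic}(a) give $a_1\lesssim a_p$ and $\omega^{ij}_1\lesssim\omega^{ij}_p$. By \eqref{F1},
\begin{equation}\label{Lp}
\|a_1\|_p\lesssim\|a_p\|_p\approx\|f\|_{L_p(\m)}\approx\sum_i\|f\|_{L_p(\nu_i)}.
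\end{equation}
By Lemma~\ref{basic}(b),
\begin{equation}\label{mono}
\omega^{ij}_s(y,\rho)\lesssim\omega^{ij}_s(x,r)\qquad\text{if }\dd(x,y)+\rho\le r\le16\rho .
\end{equation}

\begin{theorem}\label{compare}
For every $f\in L_p(\m)$ and $l\in\{1,2,3\}$ we have $\|G_1\|_p\lesssim\mathcal N_l(f)\lesssim\|G_p\|_p$.
\end{theorem}

\begin{proof}
Let $\Omega^{ij}(x):=\sup_{0<\rho\le2}\omega^{ij}_1(x,\rho)$. By \eqref{mono}, the radii $\rho\ge1/8$ contribute at most $C\omega_1^{ij}(x,2)\lesssim a_1(x)$, and smaller radii may be rounded up to dyadic ones. Thus
\begin{equation}\label{dyadic}
\Omega^{ij}(x)\lesssim a_1(x)+\sup_{k\ge1}\omega^{ij}_1(x,r_k/4).
\end{equation}
In the rest of the proof $r=r_k$. Steps 1 and 2 show that $\|\Omega^{ij}\|_p\lesssim\mathcal N_l(f)$, which together with \eqref{Lp} is the first inequality.

\textit{Step 1: one piece.} We claim that
\begin{equation}\label{diag}
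\omega^{ii}_1(x,r/4)\lesssim\frac1r\int\E_{\nu_i}(f,B_r(y))\,d\nu^i_{x,r/2}(y).
\end{equation}
If the left side is nonzero, then $\delta_i(x)\le r/4$, so $\nu^i_{x,r/2}(\X)\approx1$. For each $y\in S^i\cap B_{r/2}(x)$, \eqref{mono} and \eqref{osc} give $\omega^{ii}_1(x,r/4)\lesssim\omega^{ii}_1(y,r)\lesssim r^{-1}\E_{\nu_i}(f,B_r(y))$. Averaging in $y$ proves the claim.

If $\theta_i=0$, the right side of \eqref{diag} is at most $M_1(f^\sharp\mathbf 1_{S^1})(x)$ for every $k$. If $\theta_i>0$, then by H\"older's inequality and \eqref{F1} the integral of its $p$th power is at most a constant times the $k$th term of the Besov sum; in this case we bound the supremum in \eqref{dyadic} by the $\ell_p$-norm. In both cases $\|\Omega^{ii}\|_p\lesssim\mathcal N_l(f)$.

\textit{Step 2: two pieces.} Let $i\ne j$. Since $\gamma^{ij}_{2,r}\le\gamma^{ij}_{3,r}$, for each $l$ we have
\[
|f(y)-f(z)|\le\gamma^{ij}_{l,r}(y,z)+|f(y)-A^i_rf(y)|+|f(z)-A^j_rf(z)|.
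\]
For $y\in S^i\cap B_{r/2}(x)$, Lemma~\ref{basic}(a),(b) give $|f(y)-A^i_rf(y)|\lesssim\int|f(y)-f(y')|\,d\nu^i_{x,2r}(y')$, and likewise for $z$. Integration against $\nu^{ij}_{x,r/2}$ yields
\[
\omega^{ij}_1(x,r/4)\lesssim\omega^{ij}_1(x,r/2)\lesssim\frac1r\Bigl(\int(\gamma^{ij}_{l,r})^p\,d\nu^{ij}_{x,r/2}\Bigr)^{1/p}+\Omega^{ii}(x)+\Omega^{jj}(x).
\]
Bound the supremum over $k$ of the first term on the right by its $\ell_p$-norm, and apply \eqref{F3}. With \eqref{dyadic} and Step 1, this gives $\|\Omega^{ij}\|_p\lesssim\mathcal N_l(f)$.

\textit{Step 3: the second inequality.} The norms $\|f\|_{L_p(\nu_i)}$ are covered by \eqref{Lp}. If $\theta_1=0$, then $f^\sharp\lesssim\Omega^{11}\lesssim G_p$ on $S^1$ by \eqref{osc}. It remains to bound the Besov sums, for which we put $j=i$, and the gluing sums, for which $i\ne j$.

For $y\in S^i\cap B_{2r}(x)$ and $z\in S^j\cap B_{2r}(x)$, Lemma~\ref{basic}(a),(b) give
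\[
\E_{\nu_i}(f,B_r(y))\lesssim r\,\omega^{ii}_1(x,3r),\qquad
\gamma^{ij}_{2,r}(y,z)\le\gamma^{ij}_{3,r}(y,z)\lesssim r\,\omega^{ij}_1(x,3r).
\]
Also $\int(\gamma^{ij}_{1,r})^p\,d\nu^{ij}_{x,2r}\lesssim r^p\omega^{ij}_p(x,3r)^p$. By \eqref{F1} and \eqref{F3}, each of the sums in question is therefore at most a constant times
\[
\sum_{k\ge1}\int_\X\omega^{ij}_p(x,3r_k)^p\,d\mu(x).
\]
In every case one of $\theta_i,\theta_j$ is positive, say $\theta_j$. The $k$th integrand vanishes if $\delta_j(x)>3r_k$. If $\dd(x,x')\le r_k$, then $\omega^{ij}_p(x,3r_k)\lesssim\omega^{ij}_p(x',4r_k)\le G_p(x')$ by \eqref{mono}. So Lemma~\ref{layers} bounds the sum by $C\|G_p\|_p^p$.
\end{proof}

\section{Main results}

\subsection{Restriction}
We begin by estimating the larger of the two maximal functions for a trace.

\begin{theorem}\label{direct}
Let $F\in W^1_p(\X)$. Then $f:=F^*$ exists $\m$-almost everywhere, belongs to $L_p(\m)$, and satisfies $\|G_p\|_p\lesssim\|F\|_{W^1_p}$.
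\end{theorem}

\begin{proof}
Let $D:=C_\mu(4\lambda)$. Since $\theta_N<p$, we can fix $q\in[q_0,p)$ so close to $p$ that
\[
\beta:=2^{\theta_N}D^{p/q-1}<2^p .
\]
Take $g$ from Lemma~\ref{gradient}. Fix $x\in\X$ and $r\in(0,2]$, and put
\[
B:=B_r(x),\qquad\widehat B:=B_{3\lambda r}(x),\qquad J:=\fint_{\widehat B}g^q\,d\mu,\qquad\rho_n:=2^{1-n}r\quad(n\ge0).
\]

\textit{Step 1: telescoping.} For $y\in B$ let
\[
h_n(y):=\fint_{B_{\lambda\rho_n}(y)}g^q\,d\mu,\qquad T(y):=\sum_{n\ge0}\rho_nh_n(y)^{1/q}.
\]
Write $B^n:=B_{\rho_n}(y)$, so that $B\subset B^0$. By doubling and \eqref{PIq},
\[
|F_B-F_{B^0}|+\sum_{n\ge0}|F_{B^{n+1}}-F_{B^n}|\lesssim\sum_{n\ge0}\E_\mu(F,B^n)\lesssim T(y).
\]
If $T(y)<\infty$, then the averages $F_{B^n}$ converge and $\E_\mu(F,B^n)\to0$. Hence $F^*(y)$ exists, and $|F^*(y)-F_B|\lesssim T(y)$.

\textit{Step 2: the size of $T$.} For $y\in B$ we have $B_{\lambda\rho_n}(y)\subset\widehat B\subset B_{4\lambda r}(y)$. Doubling, and \eqref{F2} applied to $g^q\mathbf 1_{\widehat B}$, give respectively
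\[
\sup_Bh_n\le D^{n+1}J,\qquad\int h_n\,d\nu^i_{x,r}\lesssim2^{n\theta_i}J .
\]
Consequently $\int h_n^{p/q}\,d\nu^i_{x,r}\lesssim\beta^nJ^{p/q}$, and by Minkowski's inequality
\[
\|T\|_{L_p(\nu^i_{x,r})}\lesssim rJ^{1/q}\sum_{n\ge0}2^{-n}\beta^{n/p}\lesssim rJ^{1/q}.
\]

\textit{Step 3: conclusion.} Since $x$ and $i$ are arbitrary, $f=F^*$ exists $\m$-almost everywhere, and
\[
\|f-F_B\|_{L_p(\nu^i_{x,r})}\lesssim rJ^{1/q},\qquad i=1,\dots,N.
\]
The constant $F_B$ is the same for all pieces. So the triangle inequality and Lemma~\ref{basic}(a) give $\omega^{ij}_p(x,r)\lesssim J^{1/q}$. For $r=2$ they also give $a_p(x)\lesssim J^{1/q}$, because $|F|\le g$. Thus $G_p\lesssim(M_{6\lambda}(g^q))^{1/q}$. As $p/q>1$, we get $\|G_p\|_p\lesssim\|g\|_p\lesssim\|F\|_{W^1_p}$. Finally, $f\in L_p(\m)$ by \eqref{F1}, since $a_p\le G_p$.
\end{proof}

\subsection{Extension}
Let $U:=\{(x,t)\in\X\times(0,1/2]:\delta(x)\le t\}$. For $f\in L_p(\m)$ and $(x,t)\in U$ put
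\[
d\kappa_{x,t}(y):=\sum_i(3t-\dd(x,y))_+^{1+\theta_i}\,d\nu_i(y),\qquad
u(x,t):=\frac1{\kappa_{x,t}(\X)}\int f\,d\kappa_{x,t}.
\]
For $0<\varepsilon\le1/4$ define
\[
F_\varepsilon(x):=(1-4\delta(x))_+\,u\bigl(x,\max\{\delta(x),\varepsilon\}\bigr),
\]
with the value $0$ where $\delta(x)\ge1/4$. These functions depend linearly on $f$.

\begin{theorem}\label{inverse}
Let $f\in L_p(\m)$ and $G_1\in L_p(\mu)$. Then $\Ext f:=\lim_{\varepsilon\to0}F_\varepsilon$ exists in $L_p(\mu)$, and
\[
\|\Ext f\|_{W^1_p}\lesssim\|G_1\|_p,\qquad\Tr\Ext f=f .
\]
\end{theorem}

\begin{proof}
Write $\omega:=\sum_{i,j}\omega^{ij}_1$, so that $\omega(x,4t)\le G_1(x)$ on $U$.

\textit{Step 1: the variation of $u$.} Let $(x,t)\in U$. By definition,
\[
tV_t(x)\,\nu_{x,2t}\lesssim\kappa_{x,t}\lesssim tV_t(x)\,\nu_{x,4t}.
\]
Since $\delta_i(x)\le t$ for some $i$, Lemma~\ref{basic}(a) gives $\kappa_{x,t}(\X)\approx tV_t(x)$. So the probability measure defining $u(x,t)$ is at most $C\nu_{x,4t}$, and therefore
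\begin{equation}\label{center}
\int|f-u(x,t)|\,d\nu_{x,4t}\lesssim t\,\omega(x,4t),\qquad|u(x,1/2)|\lesssim a_1(x).
\end{equation}

Now let $(x',t')\in U$ satisfy $\eta:=\dd(x,x')+3|t-t'|\le t$. The functions $(3t-\dd(x,\cdot))_+$ and $(3t'-\dd(x',\cdot))_+$ differ by at most $\eta$, are bounded by $4t$, and vanish outside $B_{4t}(x)$. Their powers with exponent $1+\theta_i$ differ by at most $C\eta t^{\theta_i}$. Hence
\[
|\kappa_{x',t'}-\kappa_{x,t}|\lesssim\eta V_t(x)\,\nu_{x,4t}.
\]
Moreover $\kappa_{x',t'}(\X)\approx tV_t(x)$, since $t'\approx t$. The function $f-u(x,t)$ has integral zero against $\kappa_{x,t}$, so \eqref{center} gives
\begin{equation}\label{Lip}
|u(x',t')-u(x,t)|=\frac1{\kappa_{x',t'}(\X)}\Bigl|\int\bigl(f-u(x,t)\bigr)\,d(\kappa_{x',t'}-\kappa_{x,t})\Bigr|\lesssim\eta\,\omega(x,4t).
\end{equation}
The function $\omega(x,4t)$ is locally bounded on $U$, because $f$ is $\m$-integrable on balls. Thus $u$ is locally Lipschitz on $U$. Taking $x'=x$ in \eqref{Lip} and subdividing the interval between $t$ and $t'$, we also obtain
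\begin{equation}\label{vertical}
|u(x,t)-u(x,t')|\lesssim|t-t'|\,G_1(x),\qquad|u(x,t)|\lesssim G_1(x)
\end{equation}
for all $(x,t),(x,t')\in U$. The second bound follows from the first with $t'=1/2$ and from \eqref{center}.

\textit{Step 2: the Sobolev norm.} The functions $\delta$ and $\max\{\delta,\varepsilon\}$ are $1$-Lipschitz. By \eqref{Lip} and \eqref{vertical}, $F_\varepsilon$ is locally Lipschitz and
\[
|F_\varepsilon|+\lip F_\varepsilon\lesssim G_1,\qquad|F_\varepsilon-F_{\varepsilon'}|\lesssim|\varepsilon-\varepsilon'|\,G_1 .
\]
Indeed, this holds on the open set $\{\delta<1/2\}$, while on $\{\delta>1/4\}$ the functions vanish. It follows that $F_\varepsilon$ converges $\mu$-almost everywhere and in $L_p(\mu)$ to a function $F=\Ext f$, with
\begin{equation}\label{rate}
|F-F_\varepsilon|\lesssim\varepsilon\,G_1 .
\end{equation}
Fix $x_0\in\X$ and let $\zeta_\varepsilon:=(1-\varepsilon\,\dd(x_0,\cdot))_+$. The product $\zeta_\varepsilon F_\varepsilon$ is locally Lipschitz with compact support, hence Lipschitz. It converges to $F$ in $L_p(\mu)$ by dominated convergence, and $\lip(\zeta_\varepsilon F_\varepsilon)\lesssim G_1$. By the definition of $W^1_p(\X)$, we get $\|F\|_{W^1_p}\lesssim\|G_1\|_p$.

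\textit{Step 3: the trace.} Let $y\in S^i$ and $x\in B_\varepsilon(y)$. Then $\delta(x)\le\varepsilon$, so \eqref{rate} and \eqref{vertical} give
\[
|F(x)-u(x,\varepsilon)|\le|F(x)-F_\varepsilon(x)|+4\varepsilon|u(x,\varepsilon)|\lesssim\varepsilon\,G_1(x).
\]
Since $\nu^i_{y,\varepsilon}\lesssim\nu_{x,4\varepsilon}$, \eqref{center} gives $|A^i_\varepsilon f(y)-u(x,\varepsilon)|\lesssim\varepsilon\,G_1(x)$ as well. We add these bounds, average over $x\in B_\varepsilon(y)$, and apply H\"older's inequality and \eqref{F2}:
\[
\int\bigl|F_{B_\varepsilon(y)}-A^i_\varepsilon f(y)\bigr|^p\,d\nu_i(y)
\lesssim\varepsilon^p\int\fint_{B_\varepsilon(y)}G_1^p\,d\mu\,d\nu_i(y)
\lesssim\varepsilon^{p-\theta_i}\|G_1\|_p^p .
\]
Let $\varepsilon\to0$. For $\nu_i$-almost every $y$ we have $F_{B_\varepsilon(y)}\to F^*(y)$ by Theorem~\ref{direct}. We also have $A^i_\varepsilon f(y)\to f(y)$ by Lebesgue's theorem, as $\nu_i$ is locally doubling on $S^i$ by \eqref{ADR}. Since $\theta_i<p$, Fatou's lemma shows that $F^*=f$ holds $\nu_i$-almost everywhere. This is true for every $i$, so $\Tr F=f$.
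\end{proof}

We can now state the trace theorem. Tyulenev's two statements are the cases $\theta_1>0$ and $(\theta_1,N,l)=(0,2,3)$.

\begin{corollary}\label{main}
Let $p\in(1,\infty)$, and let $\X$ satisfy the assumptions of Section~\ref{ss.assumptions}. Let $S$ be the union of Ahlfors--David regular sets $S^1,\dots,S^N$ of codimensions $0\le\theta_1<\dots<\theta_N<p$. A function $f\in\bigcap_iL_p(\nu_i)$ belongs to $W^1_p(\X)|^\m_S$ if and only if $\mathcal N_l(f)<\infty$ for some, equivalently for every, $l\in\{1,2,3\}$. With the norms of Definition~\ref{norms} and constants independent of $f$,
\[
\|f\|_{W^1_p(\X)|_S^\m}\approx\sum_{i=1}^N\|f\|_{(i)}+\mathcal{GL}^{(l)}_p(f),\qquad l=1,2,3.
\]
The map $\Ext:W^1_p(\X)|_S^\m\to W^1_p(\X)$ is a bounded linear right inverse of $\Tr$.
\end{corollary}

\begin{proof}
If $f=\Tr F$, then Theorems~\ref{direct} and~\ref{compare} give $f\in L_p(\m)$ and $\mathcal N_l(f)\lesssim\|G_p\|_p\lesssim\|F\|_{W^1_p}$ for every $l$. Take the infimum over $F$. Conversely, suppose that $\mathcal N_l(f)<\infty$ for some $l$. Then Theorems~\ref{compare} and~\ref{inverse} give $\Tr\Ext f=f$ and $\|\Ext f\|_{W^1_p}\lesssim\|G_1\|_p\lesssim\mathcal N_l(f)$. The two estimates show that $\Ext$ is bounded. It is linear because each map $f\mapsto F_\varepsilon$ is linear.
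\end{proof}

\subsection{Concluding remarks}
The relative position of the pieces played no role: they may be tangent, overlap, or be nested. The codimensions were required to be distinct only in Step 3 of Theorem~\ref{compare}, where it suffices that at most one of them is zero. For $\theta_i>0$ we used no property of Hausdorff measure other than \eqref{ADR}, so $\nu_i$ may be any Borel measure on $S^i$ satisfying that condition.

\end{document}
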